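\documentclass{amsart}

\usepackage{amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}

\title[Nonintegrability of conjugate functions]
{Sharp nonintegrability of conjugate functions via Cauchy's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of Norrbo and Virtanen. Suppose that a real-valued $f\in L^1(\T)$ satisfies $|f|\ge\pi/2$ on an arc $I$ and passes from positive to negative values along $I$. Then $Y(\tilde f)\notin L^1(I)$ whenever $Y\ge0$ is convex and $\int_0^\infty Y(x)e^{-x}\,dx=\infty$. The proof applies Cauchy's theorem to an explicit function on a rectangle standing on $I$. The versions for the whole circle and for complex-valued functions follow as consequences.
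\end{abstract}

\maketitle

\section{Introduction}

The conjugate $\tilde f$ of a bounded function $f$ on the unit circle $\T$ can be unbounded, but it is large only on exponentially small sets. By a theorem of Zygmund \cite{Zygmund}, if $f$ is real valued and $|f|\le\pi/2$, then $\exp(p|\tilde f|)\in L^1(\T)$ for all $p<1$. The distribution formula of Stein and Weiss \cite{SW} shows that this fails at $p=1$ for every function $\frac\pi2\rho_E$, where $\rho_E=2\chi_E-1$ and $0<|E|<2\pi$.

Later work traced the failure to the gap between the values $\pm\pi/2$. Clancey (1984) obtained nonintegrability on an arc for the functions $\frac\pi2\rho_E$, and Shargorodsky (1994) for bounded functions whose essential range has a gap wider than $\pi$, each under a geometric condition on the set where the function is positive; see the account in \cite[Section~1]{NV}. On the whole circle, Gissy, Miihkinen, and Virtanen \cite{GMV} reached the critical width $\pi$ for bounded functions.

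Norrbo and Virtanen \cite[Theorem~4.5]{NV} recently settled the critical case on an arc, for all integrable functions. In their theorem, $f\in L^1(\T)$ satisfies $|f|\ge\pi/2$ almost everywhere on an arc $I$ and has Lebesgue points $x_0<y_0$ in $I$ with $f(x_0)\ge\pi/2$ and $f(y_0)\le-\pi/2$. The conclusion is that
$$
    Y(\tilde f)\notin L^1(I)
$$
for each convex $Y\colon\R\to[0,\infty[$ such that
\begin{equation}\label{e:growth}
    \int_0^\infty Y(x)e^{-x}\,dx=\infty .
\end{equation}
Their proof has two stages. The first treats the whole circle by means of Burkholder's comparison theorem \cite{Burkholder}, Kolmogorov's estimates, an $A$-integral representation, and Smirnov's theorem. The second cuts out a piece of $f$, extends it periodically, and controls the resulting change in the Hilbert transform near the cuts.

We prove the same theorem, as Theorem~\ref{thm:local} below, directly on the arc and with none of these tools. The only function theory needed is Cauchy's theorem, the existence of boundary values of Herglotz integrals, and elementary properties of $H^2$. By convexity, it is enough to show that
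\begin{equation}\label{e:tail}
    \int_I(\tilde f-\lambda)^+\,dx\ge ce^{-\lambda},\qquad \lambda\ge0 .
\end{equation}
To do so, we write down an analytic function whose real part is at most $(\tilde f-\lambda)^+$ on $I$, and move its integral from a subinterval of $I$ to the other three sides of a low rectangle. There the function has a simple expansion as $\lambda\to\infty$. The order of $x_0$ and $y_0$ ensures that the two vertical sides contribute with the right sign.

Several ingredients are classical. Exponentiating the Herglotz integral of a function bounded by $\pi/2$, so as to land in a half-plane, is the device behind Zygmund's theorem. Composing a half-plane-valued function with a bounded analytic function and integrating is a standard route to identities of Boole and Stein--Weiss type; see, for instance, \cite[Appendix~A]{AW}. The reduction of convex functions to the functions $(x-\lambda)^+$ goes back to Hardy, Littlewood, and P\'olya, and is used for integral means by Baernstein \cite{Baernstein}. Finally, Lemma~\ref{lem:approx} is an elementary substitute for the $A$-integral theory of Titchmarsh \cite{Titchmarsh} and Ul'yanov \cite{Ulyanov}. It serves the purpose of \cite[Lemma~3.3]{NV}, from which we take the idea of exploiting the integrability of $(\tilde f)^+$ alone.

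Section~\ref{sec:prelim} lists the standard facts that we use, and Section~\ref{sec:local} contains the entire proof. In Section~\ref{sec:global} we deduce the global and complex-valued theorems of \cite{NV}.

\section{Preliminaries}\label{sec:prelim}

Functions on $\T$ are regarded as $2\pi$-periodic functions on $\R$, and arcs as bounded intervals. Elements of $L^1(\T)$ are real valued. We write $dm=dx/(2\pi)$ and $x^\pm=\max\{\pm x,0\}$. For a function $\Phi$ on the upper half-plane $\C_+$, we put $\Phi^*(x)=\lim_{y\to0^+}\Phi(x+iy)$ whenever the limit exists and is finite.

The Herglotz integral of $h\in L^1(\T)$,
$$
    K_h(z)=\int_0^{2\pi}\frac{e^{it}+e^{iz}}{e^{it}-e^{iz}}\,h(t)\,dm(t),
    \qquad z\in\C_+,
$$
is an analytic function of the variable $e^{iz}$ in the unit disk $\D$, with value $\int_\T h\,dm$ at the center. Its real part is the Poisson integral of $h$, and so lies between the essential infimum and supremum of $h$. By the theorems of Fatou and Privalov \cite[Section~III.1]{Garnett},
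\begin{equation}\label{e:boundary}
    K_h^*=h+i\tilde h\qquad\text{a.e.}
\end{equation}

We say that $\Phi\in H^2$ if $\Phi(z)=\phi(e^{iz})$, where $\phi$ is analytic in $\D$ and has square-summable Taylor coefficients. By Parseval's identity, this holds for any analytic $\phi$ with bounded imaginary part, and it is preserved when $\phi$ is multiplied by a bounded analytic function. If $\Phi\in H^2$, then $\Phi(\cdot+iy)\to\Phi^*$ almost everywhere and in mean square as $y\to0^+$, and $\int_\T\Phi^*\,dm=\phi(0)$; see \cite[Chapter~II]{Garnett}.

Given $a<b$ and $\delta>0$, let $\gamma$ be the polygonal path
\begin{equation}\label{e:path}
    a\ \longrightarrow\ a+i\delta\ \longrightarrow\ b+i\delta\ \longrightarrow\ b,
\end{equation}
with its endpoints omitted. If $\Phi\in H^2$ is bounded on $\gamma$, then
\begin{equation}\label{e:Cauchy}
    \int_\gamma\Phi\,dz=\int_a^b\Phi^*\,dx .
\end{equation}
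To see this, apply Cauchy's theorem to the rectangle $[a,b]\times[y,\delta]$ and let $y\to0^+$.

Adapting the terminology of \cite{NV}, we say that $f$ has a \emph{positively oriented gap} on a bounded interval $I\subset\R$ if $|f|\ge\pi/2$ a.e.\ on $I$ and, for some $t_0\in I$,
\begin{equation}\label{e:order}
    |\{x\in I: x<t_0,\ f(x)>0\}|>0,\qquad
    |\{x\in I: x>t_0,\ f(x)<0\}|>0 .
\end{equation}

\section{Local results}\label{sec:local}

The proof is built from the two functions
$$
    A(s)=\frac{e^s}{1+e^s},\qquad B(s)=\frac{s}{2\sinh s}=\frac{-se^s}{1-e^{2s}} .
$$
Both are analytic for $|\Im s|<\pi$. They are bounded on the strip $|\Im s|\le\pi/2$, since they have finite limits there as $\Re s\to\pm\infty$. The function $B$ is chosen so that $\Re B=\frac\pi2|\Im A|$ on the edges of this strip, which has the following consequence.

\begin{lem}\label{lem:edge}
Let $\rho=\pm1$, $\Im s=-\rho\pi/2$, and $r=|e^s|$. For all $u,v\in\R$,
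$$
    \Re\bigl[(v-iu)A(s)+B(s)\bigr]
    =\frac{r^2v+r(\frac\pi2-\rho u)}{1+r^2}
    \le v^++\Bigl(\frac\pi2-\rho u\Bigr)^+ .
$$
\end{lem}

\begin{proof}
Since $e^s=-i\rho r$, we have $A(s)=(r^2-i\rho r)/(1+r^2)$. Also $2\sinh s=-i\rho(r+1/r)$, so $\Re B(s)=\frac\pi2\, r/(1+r^2)$. This gives the identity, and the inequality follows.
\end{proof}

For bounded $f$, we have $K_f\in H^2$ and can use \eqref{e:Cauchy} at once. For general $f$, we approximate $K_f$ while keeping an upper bound on its imaginary part.

\begin{lem}\label{lem:approx}
For each $f\in L^1(\T)$ there are $G_n\in H^2$, with boundary values $G_n^*=u_n+iv_n$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G_n\to K_f$ and $|G_n|\le|K_f|$ at every point of $\C_+$;
\item $v_n\to\tilde f$ and $v_n\le(\tilde f)^++|f|$ almost everywhere;
\item $u_n\to f$ in $L^1(\T)$.
\end{enumerate}
\end{lem}

\begin{proof}
The functions $P=K_{f^+}$ and $Q=K_{f^-}$ have nonnegative real parts, and $P-Q=K_f$. Using the principal logarithm, set
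$$
    G_n=n\log(1+P/n)-n\log(1+Q/n).
$$
Each term has bounded imaginary part and so belongs to $H^2$. Integrating the derivative of $\zeta\mapsto n\log(1+\zeta/n)$ along the segment from $Q$ to $P$ gives
$$
    G_n=w_nK_f,\qquad w_n=\int_0^1\frac{dt}{1+(tP+(1-t)Q)/n}.
$$
The denominator has real part at least $1$. Hence $|w_n|\le1$, $\Re w_n\ge0$, and $w_n\to1$, both in $\C_+$ and at every boundary point where $P^*$ and $Q^*$ exist. This proves (i), and also (ii), because $v_n=\tilde f\,\Re w_n^*+f\,\Im w_n^*$ a.e.

The functions $p_n=\Re\bigl[n\log(1+P^*/n)\bigr]$ are nonnegative, tend to $f^+$ a.e., and satisfy
$$
    \int_\T p_n\,dm=n\log\Bigl(1+\frac1n\int_\T f^+\,dm\Bigr)\le\int_\T f^+\,dm .
$$
As in Scheff\'e's lemma, $\int_\T|f^+-p_n|\,dm\le2\int_\T(f^+-p_n)^+\,dm$, which tends to $0$ by dominated convergence. The same holds for $Q$ and $f^-$, and (iii) follows.
\end{proof}

We now prove the key estimate.

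\begin{prop}\label{prop:tail}
If $f\in L^1(\T)$ has a positively oriented gap on a bounded interval $I$, then \eqref{e:tail} holds for some $c>0$.
\end{prop}

\begin{proof}
We may assume that $(\tilde f)^+\in L^1(I)$, since otherwise the integral in \eqref{e:tail} is infinite. Let $\rho=1$ where $f\ge0$ and $\rho=-1$ elsewhere, and put
$$
    g=\tfrac\pi2\rho,\qquad U=-iK_f,\qquad V=-iK_g .
$$
Then $|\Im V|\le\pi/2$, and hence $\Re e^V\ge0$, in $\C_+$. By \eqref{e:boundary}, $V^*=\tilde g-i\rho\pi/2$ a.e.

By \eqref{e:order}, we can choose $a<b$ in $I$ at which $U^*$ and $V^*$ exist, with $\Im V^*(a)=-\pi/2$ and $\Im V^*(b)=\pi/2$. Take $\delta>0$ so small that
$$
    \Im e^{V(a+iy)}<0<\Im e^{V(b+iy)},\qquad 0<y\le\delta,
$$
and let $\gamma$ be the path \eqref{e:path}. Then $U$ and $V$ are bounded on $\gamma$, and
$$
    \Re\int_\gamma e^V\,dz
    =\int_a^b\Re e^{V(x+i\delta)}\,dx
    +\int_0^\delta\bigl(\Im e^{V(b+iy)}-\Im e^{V(a+iy)}\bigr)\,dy>0 .
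$$
We can therefore fix a real number $k$ so large that
\begin{equation}\label{e:k}
    c_0:=\Re\int_\gamma(U-V+k)e^V\,dz>0 .
\end{equation}

For $\lambda\ge0$, define
$$
    s=V-\lambda-k,\qquad \Psi=(U-\lambda)A(s)+B(s).
$$
Let $\Psi_n$ be the same expression with $U$ replaced by $-iG_n$, where $G_n$ is given by Lemma~\ref{lem:approx}. Since $A(s)$ and $B(s)$ are bounded analytic functions of $e^{iz}\in\D$, we have $\Psi_n\in H^2$. By (i), the $\Psi_n$ converge boundedly to $\Psi$ on $\gamma$. Now \eqref{e:Cauchy} and Lemma~\ref{lem:edge} give
\begin{equation}\label{e:n}
    \Re\int_\gamma\Psi_n\,dz=\int_a^b\Re\Psi_n^*\,dx
    \le\int_I(v_n-\lambda)^+\,dx+\int_I\Bigl(\frac\pi2-\rho u_n\Bigr)^+dx .
\end{equation}
Let $n\to\infty$. By (ii), dominated convergence applies to the first integral on the right. By (iii), the second tends to $\int_I(\frac\pi2-|f|)^+\,dx=0$. Thus,
\begin{equation}\label{e:contour}
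    \Re\int_\gamma\Psi\,dz\le\int_I(\tilde f-\lambda)^+\,dx .
\end{equation}

Finally, let $\lambda\to\infty$. Uniformly on $\gamma$, we have $e^s=O(e^{-\lambda})$, while $s$ and $U-\lambda$ are $O(\lambda)$. The formulas for $A$ and $B$ then show that
$$
    \Psi=(U-\lambda-s)e^s+O(\lambda e^{-2\lambda})
        =e^{-\lambda-k}(U-V+k)e^V+O(\lambda e^{-2\lambda})
$$
on $\gamma$. By \eqref{e:k}, the left side of \eqref{e:contour} equals $(c_0+o(1))e^{-\lambda-k}$. This proves \eqref{e:tail} for large $\lambda$. Since the integral in \eqref{e:tail} decreases with $\lambda$, the estimate holds for all $\lambda\ge0$ with a smaller constant.
\end{proof}

The theorem of Norrbo and Virtanen follows by integrating in $\lambda$.

\begin{thm}\label{thm:local}
Let $Y\colon\R\to[0,\infty[$ be a convex function satisfying \eqref{e:growth}. If $f\in L^1(\T)$ has a positively oriented gap on a bounded interval $I$, then
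$$
    Y(\tilde f)\notin L^1(I).
$$
In particular, this is the case if $|f|\ge\pi/2$ a.e.\ on $I$ and $f$ has Lebesgue points $x_0<y_0$ in $I$ with $f(x_0)\ge\pi/2$ and $f(y_0)\le-\pi/2$.
\end{thm}

\begin{proof}
By \eqref{e:growth}, $Y$ is unbounded on $[0,\infty[$, so its right derivative $Y'$ is positive at some $\lambda_0\ge0$. Let $\nu$ be the restriction of the positive measure $dY'$ to $]\lambda_0,\infty[$, and set
$$
    Y_0(x)=\int(x-\lambda)^+\,d\nu(\lambda).
$$
This function vanishes for $x\le\lambda_0$ and equals $Y(x)-Y(\lambda_0)-Y'(\lambda_0)(x-\lambda_0)$ for $x\ge\lambda_0$. Hence $Y_0\le Y$, and $Y_0$ also satisfies \eqref{e:growth}. By Proposition~\ref{prop:tail} and Tonelli's theorem,
\begin{align*}
    \int_IY(\tilde f)\,dx&\ge\int\!\!\int_I(\tilde f-\lambda)^+\,dx\,d\nu(\lambda)\\
    &\ge c\int e^{-\lambda}\,d\nu(\lambda)=c\int_0^\infty Y_0(x)e^{-x}\,dx=\infty .
\end{align*}

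In the situation of the last statement, the mean of $f$ over $[x_0,x_0+\epsilon]$ is positive and its mean over $[y_0-\epsilon,y_0]$ is negative for all small $\epsilon>0$. So \eqref{e:order} holds with $t_0=(x_0+y_0)/2$.
\end{proof}

\begin{rem}
The same proof allows $f$ to enter the gap to a limited extent. Keep \eqref{e:order}, let $g$ be as above, and replace the hypothesis $|f|\ge\pi/2$ by
$$
    D:=\int_I\Bigl(\frac\pi2-|f|\Bigr)^+e^{\tilde g}\,dx<\infty .
$$
By the identity in Lemma~\ref{lem:edge}, the last integrand in \eqref{e:n} may be multiplied by $r/(1+r^2)$, where $r=e^{\tilde g-\lambda-k}$. Hence \eqref{e:contour} holds with $De^{-\lambda-k}$ added on the right. Choosing $k$ in \eqref{e:k} so that $c_0>D$, we again obtain \eqref{e:tail} and the conclusion of Theorem~\ref{thm:local}. If $f$ jumps from $\pi/2$ to $-\pi/2$ at $t_0$ and $I$ is a small neighborhood of $t_0$, then $e^{\tilde g}\asymp|x-t_0|^{-1}$ on $I$, so $D<\infty$ is a Dini condition. This may be compared with the discussion of jumps in \cite[Section~6]{NV}.
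\end{rem}

\section{Global results and the complex case}\label{sec:global}

Proposition~\ref{prop:tail} also yields the inequality of \cite[Theorem~3.5]{NV}.

\begin{cor}\label{cor:global}
Suppose that $f\in L^1(\T)$ satisfies $|f|\ge\pi/2$ a.e.\ and takes each sign on a set of positive measure. Then there is $c>0$, depending only on $f$, such that
\begin{equation}\label{e:global}
    \int_\T Y(\tilde f)\,dm\ge c\int_\R Y(x)e^{-|x|}\,dx
\end{equation}
for every convex $Y\colon\R\to[0,\infty[$.
\end{cor}

\begin{proof}
By periodicity, both $f$ and $-f$ have a positively oriented gap on $[0,4\pi]$, with $t_0=2\pi$. So Proposition~\ref{prop:tail} gives \eqref{e:global} for $Y(x)=(\pm x-\lambda)^+$ with $\lambda\ge0$. For $\lambda<0$, the integral on the right of \eqref{e:global} is at most $1+2|\lambda|$, while the left side is at least
$$
    \int_\T(\pm\tilde f)^+\,dm+|\lambda|\,m\{\pm\tilde f>0\}.
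$$
Here the integral and the measure are positive, by the case $\lambda=0$. After decreasing $c$, we thus have \eqref{e:global} for all $\lambda\in\R$, and also for constant $Y$.

For a general convex $Y\ge0$, the monotone functions $(Y')^+$ and $(Y')^-$ tend to $0$ at $-\infty$ and $+\infty$, respectively. With the positive measures $\nu_+=d(Y')^+$ and $\nu_-=-d(Y')^-$, we therefore have
\begin{align*}
    Y(x)-\inf Y&=\int_{-\infty}^x(Y')^+\,dt+\int_x^\infty(Y')^-\,dt\\
    &=\int(x-\lambda)^+\,d\nu_+(\lambda)+\int(\lambda-x)^+\,d\nu_-(\lambda),
\end{align*}
and Tonelli's theorem completes the proof.
\end{proof}

Lastly, we recover \cite[Theorem~5.1]{NV}, whose hypothesis on density points implies \eqref{e:order} for the function $h$ below, with $t_0$ midway between the two points.

\begin{cor}
Let $f$ be a complex-valued integrable function on $\T$, and let $\zeta_0\in\C$ and $\theta\in\R$. If $h=\Re\bigl(e^{-i\theta}(f-\zeta_0)\bigr)$ has a positively oriented gap on a bounded interval $I$, then $Y\bigl(\Re(e^{-i\theta}\tilde f)\bigr)\notin L^1(I)$ for every convex $Y\colon\R\to[0,\infty[$ satisfying \eqref{e:growth}.
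\end{cor}

\begin{proof}
Since $\tilde h=\Re(e^{-i\theta}\tilde f)$, this is Theorem~\ref{thm:local} applied to $h$.
\end{proof}

\end{document}
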